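\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{PROB}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{goal}[theorem]{Goal}
\newtheorem{question}[theorem]{Question}
\newtheorem*{setup}{Setup~\thesection}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\s{\subseteq}
\def\br{\blacktriangleright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
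\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\tp}{tp}

\title{A Ramsey theorem at the power of $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Hajnal and Rado proved that $\gch$ implies $\aleph_\omega^{\aleph_0}\nrightarrow(\aleph_{\omega+1},(3)_{\aleph_0})^2$. The monograph of Erd\H{o}s, Hajnal, M\'at\'e and Rado asks whether this relation is provable without $\gch$. We show that it is not. From a $(\kappa+6)$-strong cardinal we obtain a model in which $\gch$ holds below $\aleph_\omega$, $2^{\aleph_\omega}=\aleph_{\omega+6}$, and every graph on $2^{\aleph_\omega}$ vertices which is the union of fewer than $\aleph_\omega$ graphs of finite clique number has an independent set of size $\aleph_{\omega+1}$. The restrictions on the number of graphs and on their cliques are both optimal.
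\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A failure of the singular cardinal hypothesis ($\sch$) is usually a source of counterexamples, and much of the recent work on Prikry-type forcing aims to find out which of them are unavoidable. The iteration scheme of Poveda, Rinot and Sinapova \cite{PRS2} was built for this purpose. It eliminates counterexamples at the successor of a singular cardinal one at a time while $\sch$ keeps failing, and it yields a model of stationary reflection; see also \cite{BHU}, and \cite{PRS3} for $\aleph_\omega$. Stationary reflection is consistent with $\gch$, so the point there is that it \emph{survives} the failure of $\sch$. Here we prove the consistency of a Ramsey property of $\aleph_\omega$ which is false under $\gch$, so that the failure of $\sch$ is what makes it possible.

The relation $\lambda\rightarrow(\alpha,(r)_\theta)^2$ asserts that if a graph on $\lambda$ is the union of $\theta$ graphs, none of which has a clique of order type $r$, then it has an independent set of order type $\alpha$. By the Erd\H{o}s--Rado theorem \cite{ER}, $\lambda\rightarrow(\lambda,(3)_{\aleph_0})^2$ holds for $\lambda=(\aleph_\omega^{\aleph_0})^+$. Under $\gch$, one cardinal less does not suffice. Indeed, Erd\H{o}s, Hajnal and Rado showed that if $\kappa$ is singular and $2^\kappa=\kappa^+$, then $\kappa^+\nrightarrow(\kappa^+,(3)_{\cf(\kappa)})^2$; see \cite{EHR} and \cite[Theorem~20.2]{EHMR}. This leads to the following question.

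\begin{PROB}[{\cite[Problem~20.1]{EHMR}}]
Is the relation
$$\aleph_\omega^{\aleph_0}\nrightarrow(\aleph_{\omega+1},(3)_{\aleph_0})^2$$
provable without assuming $\gch$?
\end{PROB}

There is a reason to expect that it is: with $\omega$ in place of $3$, the negative relation is an easy theorem of $\zfc$ (Proposition~\ref{sharp} below).

The question goes back to Problem~5 of the Erd\H{o}s--Hajnal list \cite{EH}, where the cardinal on the left is $\aleph_{\omega+1}$. The two formulations agree under $\gch$ and differ once $\aleph_\omega^{\aleph_0}>\aleph_{\omega+1}$. The closest earlier work is by Garti, Hayut and Shelah \cite{GHS}, who discuss both formulations. They proved that $\aleph_{\omega+1}\nrightarrow(\aleph_{\omega+1},(3)_{\aleph_0})^2$ is consistent with $\aleph_\omega$ being a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$. The present paper concerns the formulation displayed above, and makes no claim about colourings of $\aleph_{\omega+1}$.

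\begin{MAIN}
Suppose that $\gch$ holds and that $\kappa$ is $(\kappa+6)$-strong. Then there is a forcing extension in which:
\begin{enumerate}
\item $2^{\aleph_n}=\aleph_{n+1}$ for all $n<\omega$;
\item $\aleph_\omega^{\aleph_0}=2^{\aleph_\omega}=\aleph_{\omega+6}$;
\item if a graph on $2^{\aleph_\omega}$ is the union of fewer than $\aleph_\omega$ graphs of finite clique number, then it has an independent set of order type $\gamma$ for every $\gamma<\aleph_{\omega+2}$.
\end{enumerate}
\end{MAIN}

Assuming the consistency of the large cardinal, the answer to the Problem is therefore negative.

\begin{COR}
If a $(\kappa+6)$-strong cardinal $\kappa$ is consistent, then it is consistent that $\aleph_\omega$ is a strong limit and
$$\aleph_\omega^{\aleph_0}\rightarrow(\aleph_{\omega+1},(r)_\theta)^2\quad\text{for all }r<\omega\text{ and }\theta<\aleph_\omega.$$
\end{COR}

Some large cardinal is needed. By the theorem of Erd\H{o}s, Hajnal and Rado, $\sch$ fails in any such model, and by Gitik \cite{Git91} this has the strength of a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.

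\medskip

Positive partition relations at the power of a \emph{regular} cardinal were obtained by Shelah \cite{Sh1,Sh2,Sh3}, by iterations that add a homogeneous set for one colouring at a time. One might expect to need a singular analogue of this, in the spirit of \cite{PRS2}. In fact no iteration is needed. Our model is the extension by the forcing of Gitik and Magidor \cite{GM} with interleaved collapses, and the independent sets are already there.

The proof has three steps. The first is borrowed from Shelah: we use the Erd\H{o}s--Rado theorem in the ground model to find a set $Z$ of $\kappa^+$ vertices over which the name of the graph is indiscernible. The second step addresses the fact that a condition controls only $\kappa$ vertices. Consequently, at finitely many places along the Prikry sequence, two vertices may behave as if they came in the reverse order. We enlarge the graph until it is closed both under reversal and under taking limits along the extender. Neither operation increases a finite clique number, so the enlarged graph still vanishes near the diagonal. In the third step we attach to the vertices of $Z$ the branches of a ground model tree of height $\kappa$. The resulting assignment is an element of the ultrapower, so each Prikry point carries a miniature copy of it. The independent set consists of the vertices whose generic sequences follow all of these copies.

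\subsection{Organization of this paper}
Section~\ref{forcing} presents the forcing and its basic properties. This material is known, and proofs are included to keep the paper self-contained.

Section~\ref{configurations} carries out the first two steps of the above outline.

Section~\ref{construction} constructs the independent set (Theorem~\ref{independent}).

Section~\ref{application} derives the Main Theorem and discusses its optimality.

\subsection{Notation and conventions}
Stronger conditions are smaller. A subset of a poset is \emph{open} iff it is closed under extension. A poset is \emph{$\chi$-closed} iff its decreasing sequences of length less than $\chi$ have lower bounds. A graph on $\lambda$ is a subset of $[\lambda]^2$. It has \emph{finite clique number} iff it has no clique of size $r$ for some $r<\omega$. We write ${}^\zeta2$ for the set of functions from $\zeta$ to $2$, and $H_\lambda$ for the family of sets whose transitive closure has size less than $\lambda$. Compositions of partial functions are taken wherever they are defined.

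\section{The extender-based forcing with collapses}\label{forcing}

The forcing of this section is due to Gitik and Magidor \cite{GM}; see also \cite[\S\S3--4]{Git10}. Our presentation is modelled on that of Merimovich \cite{Mer}.

\begin{setup}
From now on, assume that $\gch$ holds, that $\lambda=\kappa^{+6}$, and that $j:V\rightarrow M$ is an elementary embedding with critical point $\kappa$ such that:
\begin{itemize}
\item $H_\lambda\s M$ and ${}^\kappa M\s M$;
\item every element of $M$ is of the form $j(F)(a)$ with $a\in[\lambda]^{<\omega}$.
\end{itemize}
If $\kappa$ is $(\kappa+6)$-strong, then the ultrapower by a $(\kappa,\lambda)$-extender derived from a witnessing embedding is of this kind. Note that $\lambda=(\kappa^{+6})^M<j(\kappa)$. Put $\mathbb K:=\col(\kappa^{+7},{<}j(\kappa))^M$.
\end{setup}

\subsection{Measures and variants}

\begin{fact}\label{guiding}
There is an $M$-generic filter $K\s\mathbb K$ such that any $\kappa$ members of $K$ have a common extension in $K$ of the form $j(C)(\kappa)$.
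\end{fact}
\begin{proof}
Let $i:V\rightarrow M_0$ be the ultrapower by the normal measure derived from $j$, and let $k:M_0\rightarrow M$ be the factor map. The poset $\col(\kappa^{+7},{<}i(\kappa))^{M_0}$ is $\kappa^+$-closed and has only $\kappa^+$ maximal antichains in $M_0$, so it admits an $M_0$-generic filter $K_0$. Every dense open subset of $\mathbb K$ in $M$ belongs to $k(\mathcal D)$ for some family $\mathcal D\in M_0$ of dense open sets whose size in $M_0$ is at most $\kappa^{+6}$. As $K_0$ meets $\bigcap\mathcal D$, the set $k[K_0]$ generates an $M$-generic filter $K$. The members of $k[K_0]$ have the form $j(C)(\kappa)$. Finally, any $\kappa$ members of $K$ form a set in $M$, and so have a common extension in $K$.
\end{proof}

Fix such a filter $K$. A \emph{guiding function} is a function $C$ on the inaccessibles below $\kappa$ with $C(\rho)\in\col(\rho^{+7},{<}\kappa)$ for all $\rho$, and $j(C)(\kappa)\in K$.

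\begin{definition}
A \emph{domain} is a set $d\s\lambda\setminus\kappa$ with $\kappa\in d$ and $|d|\le\kappa$.
\begin{itemize}
\item $\Ob(d)$ is the set of order-preserving partial functions $\nu$ from $d$ to $\kappa$ such that $\kappa\in\dom(\nu)$, $\nu(\kappa)$ is inaccessible, and $|\nu|\le\nu(\kappa)$.
\item We write $\nu<\nu'$ iff $\dom(\nu)\s\dom(\nu')$ and all values of $\nu$ are below $\nu'(\kappa)$. For a finite sequence $\vec\nu$, we write $\vec\nu<\nu'$ iff this holds for each of its entries.
\item $\mc(d):=\{(j(\alpha),\alpha)\mid\alpha\in d\}$ and $U_d:=\{A\s\Ob(d)\mid\mc(d)\in j(A)\}$.
\end{itemize}
\end{definition}

Thus $|\Ob(d)|=\kappa$, and $U_d$ is a $\kappa$-complete ultrafilter. If $d\s d'$, then $\nu\mapsto\nu\restriction d$ projects $U_{d'}$ to $U_d$.

\begin{lemma}\label{diagonal}
Suppose that $A_{\vec\nu,y}\in U_d$ for every finite sequence $\vec\nu$ from $\Ob(d)$ and every $y\in V_\kappa$. Then
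$$\{\nu\in\Ob(d)\mid\forall\vec\nu<\nu\ \forall y\in V_{\nu(\kappa)}\ (\nu\in A_{\vec\nu,y})\}\in U_d.$$
\end{lemma}
\begin{proof}
The members of $j(\Ob(d))$ below $\mc(d)$ are exactly the $j(\nu)$ for $\nu\in\Ob(d)$, and $j$ fixes $V_\kappa$ pointwise.
\end{proof}

\begin{definition}
For a set $X$, let $\mathbb F(X)$ be the poset of partial functions from $X$ to ${}^{<\omega}\kappa$ of size at most $\kappa$, ordered by reverse inclusion. Let $f\in\mathbb F(X)$.
\begin{itemize}
\item A \emph{variant} of $f$ is a member of $\mathbb F(X)$ with the same domain that differs from $f$ at fewer than $\kappa$ places.
\item If $\nu$ is a function into $\kappa$, then $f\cat\nu$ is the function on $\dom(f)$ which sends $\alpha$ to $f(\alpha)\cat\langle\nu(\alpha)\rangle$ if $\alpha\in\dom(\nu)$, and to $f(\alpha)$ otherwise. For a finite sequence $\vec\nu$, we obtain $f\cat\vec\nu$ by iterating this.
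\end{itemize}
\end{definition}

The poset $\mathbb F(X)$ is $\kappa^+$-closed. If $|\nu|<\kappa$, then $f\cat\nu$ is a variant of $f$. If $f\s f'$, then $f\cat\nu\s f'\cat\nu$.

\begin{lemma}\label{variants}
If $D\s\mathbb F(X)$ is dense open, then every $f\in\mathbb F(X)$ has an extension all of whose variants lie in $D$.
\end{lemma}
\begin{proof}
A \emph{change} for $f$ is a partial function $u$ from $\dom(f)$ to ${}^{<\omega}\kappa$ of size less than $\kappa$. Write $f[u]$ for the result of overwriting $f$ by $u$. Given $u$, pick $f'\in D$ extending $f[u]$, and let $f^+:=f\cup(f'\restriction(\dom(f')\setminus\dom(f)))$. Then $g[u]\in D$ for all $g\supseteq f^+$. There are at most $\kappa$ changes for $f$, so by closure, one extension of $f$ does this for all of them. Repeat this $\kappa$ times, taking unions at limits. As $\kappa$ is regular, each change for the final union was dealt with at some stage.
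\end{proof}

\subsection{The forcing}

A \emph{stem} is a finite increasing sequence $s=\langle\rho_0,\ldots,\rho_{n-1}\rangle$ of inaccessibles below $\kappa$. Put
$$\mathbb C_s:=\col(\omega_1,{<}\rho_0)\times\col(\rho_0^{+7},{<}\rho_1)\times\cdots\times\col(\rho_{n-1}^{+7},{<}\kappa),$$
with the understanding that $\mathbb C_\emptyset=\col(\omega_1,{<}\kappa)$. If $s\in{}^{<\omega}\kappa$ is not a stem, put $\mathbb C_s:=\emptyset$. For a stem $s$, the poset that $M$ attaches to $s\cat\langle\kappa\rangle$ is $\mathbb C_s\times\mathbb K$. We write $c\cat k$ for the result of appending $k$ to the tuple $c$.

\begin{definition}
A condition in $\mathbb P$ is a quadruple $p=(f,c,A,C)=(f^p,c^p,A^p,C^p)$, where:
\begin{enumerate}
\item $f\in\mathbb F(\lambda)$, $d:=\dom(f)$ is a domain, and $f(\kappa)$ is a stem;
\item $c\in\mathbb C_{f(\kappa)}$;
\item $A\in U_d$, and $f(\kappa),c\in V_{\nu(\kappa)}$ for all $\nu\in A$;
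\item $C$ is a guiding function.
\end{enumerate}
The pair $(f,c)$ is the \emph{body} of $p$. A condition $q$ is a \emph{direct extension} of $p$, written $q\le^*p$, iff $f^q\supseteq f$, $c^q\le c$, and every $\nu\in A^q$ satisfies $\nu\restriction d\in A$ and $C^q(\nu(\kappa))\le C(\nu(\kappa))$. For $\nu\in A$, the corresponding \emph{one-point extension} is
$$p\cat\nu:=(f\cat\nu,\ c\cat C(\nu(\kappa)),\ \{\nu'\in A\mid\nu<\nu'\ \&\ C(\nu(\kappa))\in V_{\nu'(\kappa)}\},\ C).$$
Finally, $q\le p$ iff $q\le^*p\cat\vec\nu$ for some finite sequence $\vec\nu$ for which the iterated extension $p\cat\vec\nu$ is defined.
\end{definition}

If $q\le^*p$ and $\nu\in A^q$, then $q\cat\nu\le^*p\cat(\nu\restriction d)$, so $\le$ is transitive. The sequence $\vec\nu$ witnessing $q\le p$ can be read off $f^q$, because the values of $\nu_i$ are at least $\nu_i(\kappa)$ and below $\nu_{i+1}(\kappa)$. We call $(\vec\nu,c^q)$ the \emph{data} of $q$ over $p$.

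\begin{lemma}\label{compatible}
Fewer than $\kappa$ conditions with the same $c$-part and pairwise compatible $f$-parts have a common direct extension with that $c$-part. In particular, $\mathbb P$ has the $\kappa^{++}$-cc.
\end{lemma}
\begin{proof}
Take the union of the $f$-parts, apply Fact~\ref{guiding} to the guiding functions, and use the completeness of the measures. The chain condition follows from the $\Delta$-system lemma.
\end{proof}

\begin{prop}[Gitik and Magidor]\label{cardinals}
In any extension by $\mathbb P$, $\kappa=\aleph_\omega$, $\gch$ holds below $\kappa$, all cardinals above $\kappa$ are preserved, and $\kappa^{\aleph_0}=2^\kappa=\lambda$.
\end{prop}
\begin{proof}
We begin with the usual diagonalization.

\begin{claim}\label{prikryclaim}
Let $p\in\mathbb P$ and let $D_0,D_1\s\mathbb P$ be open. There is $p^*\le^*p$ with $c^{p^*}=c^p$ such that, for each $e<2$:
\begin{enumerate}[label=(\alph*)]
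\item whether an extension of $p^*$ lies in $D_e$ depends only on its data;
\item if an extension of $p^*$ with data $(\vec\nu\cat\langle\nu\rangle,c\cat k)$ lies in $D_e$, then so does every one-point extension of every extension of $p^*$ with data $(\vec\nu,c)$.
\end{enumerate}
\end{claim}
\begin{proof}
Consider those $f$ with $\kappa\in\dom(f)$ such that, for all $c$ and $e$, if $(f',c)$ is the body of a member of $D_e$ for some $f'\supseteq f$, then so is $(f,c)$. They form a dense open subset of $\mathbb F(\lambda\setminus\kappa)$. By Lemma~\ref{variants}, fix $f\supseteq f^p$ all of whose variants have this property, and put $d:=\dom(f)$. Let $B_e$ be the set of pairs $(\vec\nu,c)$ for which $(f\cat\vec\nu,c)$ is the body of a member of $D_e$. For each such pair, choose a witness $q_{\vec\nu,c,e}\in D_e$.

For all $\vec\nu$, $c$ and $e$, the set
$$\{k\in\mathbb K\mid(j(\vec\nu)\cat\langle\mc(d)\rangle,c\cat k)\in j(B_e)\}$$
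is open and lies in $M$. Choose $k_{\vec\nu,c,e}\in K$ that either belongs to this set or has no extension in it. Let $C$ be a guiding function such that $j(C)(\kappa)$ extends $j(C^p)(\kappa)$, every $k_{\vec\nu,c,e}$, and every $j(C^{q_{\vec\nu,c,e}})(\kappa)$. By Lemma~\ref{diagonal}, find $A\in U_d$ such that $p^*:=(f,c^p,A,C)\le^*p$ and the following hold for all $\vec\nu$, $c$ and $e$, where $\nu$ ranges over the members of $A$ with $\vec\nu<\nu$ and $c\in V_{\nu(\kappa)}$:
\begin{itemize}
\item if $(\vec\nu,c)\in B_e$ and $q:=q_{\vec\nu,c,e}$, then $\nu\in A^q$ and $C(\nu(\kappa))\le C^q(\nu(\kappa))$;
\item either $(\vec\nu\cat\langle\nu\rangle,c\cat C(\nu(\kappa)))\in B_e$ for all such $\nu$, or there are no such $\nu$ and $k\le C(\nu(\kappa))$ with $(\vec\nu\cat\langle\nu\rangle,c\cat k)\in B_e$.
\end{itemize}
By the choice of $f$ and the first bullet, an extension of $p^*$ lies in $D_e$ iff its data lie in $B_e$. This gives (a), and the second bullet then gives (b).
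\end{proof}

Apply the claim to the sets of conditions forcing a sentence $\varphi$ and its negation, and take an extension of $p^*$ deciding $\varphi$ whose stem is as short as possible. Since the one-point extensions of a condition are predense below it, Clause~(b) implies that this extension is direct. So $\mathbb P$ has the Prikry property.

The stems in a generic filter form a sequence $\langle\rho_n\mid n<\omega\rangle$ cofinal in $\kappa$. Consider a condition whose stem ends with $\rho_n$. The product of its first $n+1$ collapses has size $\rho_n$, and the ordering $\le^*$ on the remaining components is $\rho_n^{+7}$-closed. By the Prikry property, every subset of $\rho_n^{+6}$ in the extension lies in the extension by those $n+1$ collapses. Hence $\kappa$ becomes $\aleph_\omega$, and $\gch$ holds below it.

Given a name for an ordinal, apply the claim to the set of conditions deciding it. Among the extensions of $p^*$ with given data there is a weakest one, and there are only $\kappa$ possible data. So, by Clause~(a), $p^*$ forces the ordinal into a ground model set of size $\kappa$. As $c^{p^*}=c^p$, Lemma~\ref{compatible} lets us repeat this any number of times below $\kappa$. Thus $\kappa^+$ is not given a cofinality below $\kappa$, and since $\kappa$ becomes singular, $\kappa^+$ is preserved. Larger cardinals are preserved by the chain condition, and counting nice names gives $2^\kappa\le\lambda$.

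Finally, for $\alpha\in\lambda\setminus\kappa$, the union of the values $f^p(\alpha)$, over $p$ in the generic filter, is an $\omega$-sequence in $\kappa$. By density, these sequences have infinite and pairwise almost disjoint ranges. So $\kappa^{\aleph_0}\ge\lambda$.
\end{proof}

\section{Indiscernible supports and configurations}\label{configurations}

\begin{setup}
In this section and the next one, we are given:
\begin{itemize}
\item an infinite cardinal $\theta<\kappa$, and integers $r_\ell\ge2$ for $\ell<\theta$;
\item for each $\ell<\theta$, a $\mathbb P$-name $\dot E_\ell$ which every condition forces to be a graph on $\lambda$ with no clique of size $r_\ell$;
\item a condition $p_0\in\mathbb P$ and a nonzero ordinal $\gamma<\kappa^{++}$.
\end{itemize}
\end{setup}

For $u\in[\lambda]^2$ and $\ell<\theta$, fix an antichain $\mathcal A_\ell(u)$ that is maximal among the conditions forcing $u\in\dot E_\ell$. By the chain condition, we may fix $N_u\s\lambda\setminus\kappa$ of size $\kappa^+$ which includes $\dom(f^{p_0})$ and $\dom(f^a)$ for all $a\in\bigcup_{\ell<\theta}\mathcal A_\ell(u)$. Let $B_\ell(u)$ be the set of bodies $(f,c)$ of conditions forcing $u\in\dot E_\ell$ such that $\dom(f)\s N_u$.

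\subsection{Indiscernible supports}

The next lemma is a version of Shelah's $\Delta$-system lemma for pairs \cite{Sh1,Sh2}, with the extender added to the structure.

\begin{lemma}\label{indiscernibles}
There are a set $Z\s\lambda$ of order type $\kappa^+\cdot\gamma$, sets $R\s\lambda\setminus\kappa$ and $I\s\kappa^+$, and injections $e_z:I\rightarrow\lambda\setminus\kappa$ for $z\in Z$, with the following properties. For $u=\{x,z\}\in[Z]^2$, write $Q_u:=N_u\setminus(R\cup e_x[I]\cup e_z[I])$.
\begin{enumerate}
\item The sets $R$, $e_z[I]$ for $z\in Z$, and $Q_u$ for $u\in[Z]^2$, are pairwise disjoint. Also, $\dom(f^{p_0})\s R$.
\item For pairs $u=\{x<z\}$ and $u'=\{x'<z'\}$ from $Z$, there is a bijection $\pi:N_u\rightarrow N_{u'}$ such that:
\begin{itemize}
\item on $N_u\setminus Q_u$, $\pi$ agrees with $\mathrm{id}_R\cup(e_{x'}\circ e_x^{-1})\cup(e_{z'}\circ e_z^{-1})$;
\item $\pi[Q_u]=Q_{u'}$;
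\item $B_\ell(u)=\{(f\circ\pi,c)\mid(f,c)\in B_\ell(u')\}$ for all $\ell<\theta$.
\end{itemize}
\item Let $d\s R$ be a domain and $J\in[I]^{\le\kappa}$. For $z\in Z$, put $\sigma_z^J:=\{(j(\eta),e_z(\eta))\mid\eta\in J\}$. Then, for every formula $\varphi$ and every set $y$, the truth value of
$$M\models\varphi(j(y),\mc(d),\sigma_x^J,\sigma_z^J)$$
is the same for all pairs $x<z$ from $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in{}^\kappa\lambda$, put $\tp(s):=\{X\s V_\kappa\mid s\in j(X)\}$. Then $\tp(s)$ determines the truth value in $M$ of every statement of the form $\varphi(j(y),s)$.

For each $u\in[\lambda]^2$, fix a bijection $n_u:\kappa^+\rightarrow N_u$. For $w=\{w_0<\cdots<w_3\}\in[\lambda]^4$, define $n_w:[4]^2\times\kappa^+\rightarrow\lambda$ by $n_w(\{a,b\},\xi):=n_{\{w_a,w_b\}}(\xi)$. The \emph{colour} of $w$ consists of:
\begin{enumerate}[label=(\alph*)]
\item the set of pairs of points at which $n_w$ takes equal values;
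\item the sets $\{(f\circ n_u,c)\mid(f,c)\in B_\ell(u)\}$ for $\ell<\theta$, where $u:=\{w_0,w_1\}$;
\item the function $\iota\mapsto\tp(n_w\circ\iota)$, where $\iota$ ranges over the $\kappa$-sequences from $[4]^2\times\kappa^+$.
\end{enumerate}
A colour is coded by a subset of $H_{\kappa^+}$, so there are at most $\kappa^{++}$ colours. By $\gch$ and the Erd\H{o}s--Rado theorem, $\lambda\rightarrow(\kappa^{+3})^4_{\kappa^{++}}$. Fix a homogeneous set $W$ of order type $\kappa^{+3}$, and put $z_*:=\min(W)$. Let $Z$ consist of the first $\kappa^+\cdot\gamma$ elements of $W$ whose index in $W$ is a nonzero limit ordinal.

For $\xi<\kappa^+$, consider the function $\phi_\xi(u):=n_u(\xi)$ on $[W]^2$. Say that $\phi_\xi$ \emph{ignores} its first (or second) coordinate iff its value is never affected by changing that coordinate alone. By homogeneity, this holds as soon as one such change leaves the value unaffected.

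\begin{claim}\label{ignore}
Suppose that $u,v\in[Z\cup\{z_*\}]^2$, $\phi_\xi(u)=\phi_\zeta(v)$, and $y\in u\setminus v$. Then $\phi_\xi$ ignores the coordinate occupied by $y$.
\end{claim}
\begin{proof}
Obtain $u'$ from $u$ by replacing $y$ with its successor in $W$. The pairs $(u,v)$ and $(u',v)$ have the same order pattern, so $\phi_\xi(u')=\phi_\zeta(v)=\phi_\xi(u)$.
\end{proof}

There are three kinds of index $\xi$.

$\br$ If $\phi_\xi$ ignores both coordinates, then it is constant. Let $R$ be the set of these constants. By Claim~\ref{ignore}, $R$ contains every ordinal that belongs to all the sets $N_u$. In particular, $\dom(f^{p_0})\s R$.

$\br$ If $\phi_\xi$ ignores exactly one coordinate, then it induces a function $\psi_\xi$ on $Z$. Namely, $\psi_\xi(z)$ is either $\phi_\xi(\{z_*,z\})$, or $\phi_\xi(\{z,z'\})$ for any $z'\in Z$ above $z$. By Claim~\ref{ignore}, $\psi_\xi(z)\notin R$, and $\psi_\xi(x)=\psi_\zeta(z)$ implies $x=z$. By homogeneity, if $\psi_\xi(z)=\psi_\zeta(z)$ for one $z\in Z$, then $\psi_\xi=\psi_\zeta$. Let $I$ contain one index for each of the distinct functions $\psi_\xi$, and put $e_z(\xi):=\psi_\xi(z)$ for $\xi\in I$.

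$\br$ If $\phi_\xi$ ignores neither coordinate and $u\in[Z]^2$, then, by Claim~\ref{ignore}, $\phi_\xi(u)\notin N_v$ for every $v\in[Z\cup\{z_*\}]^2$ other than $u$. Every element of $R$, and every element of any $e_y[I]$, lies in such a set $N_v$. So these values $\phi_\xi(u)$ make up $Q_u$.

This proves Clause~(1). By part~(b) of the colour, $\pi:=n_{u'}\circ n_u^{-1}$ witnesses Clause~(2).

For Clause~(3) we may assume that $J\ne\emptyset$. List $d$ as $\vec\alpha=\langle\alpha_\xi\mid\xi<\kappa\rangle$ and $J$ as $\vec\eta=\langle\eta_\xi\mid\xi<\kappa\rangle$, allowing repetitions. Let $s_{x,z}\in{}^\kappa\lambda$ interleave $\vec\alpha$, $e_x\circ\vec\eta$ and $e_z\circ\vec\eta$. There is a single $\iota$ such that $s_{x,z}=n_{\{z_*,x,z,z'\}}\circ\iota$ whenever $x<z<z'$ are in $Z$. So $\tp(s_{x,z})$ does not depend on $x<z$. It remains to note that $\mc(d)$, $\sigma_x^J$ and $\sigma_z^J$ are uniformly definable in $M$ from $s_{x,z}$, $j(\vec\alpha)$ and $j(\vec\eta)$.
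\end{proof}

Fix $Z$, $R$, $I$ and $\langle e_z\mid z\in Z\rangle$ as in the lemma.

\subsection{Thin sets of configurations}

A configuration records what a condition says about the root $R$ and about two vertices, but not the identity of those vertices.

\begin{definition}
A \emph{triple} is a tuple $(f,g,h)$ with $f\in\mathbb F(R)$, $\kappa\in\dom(f)$ and $g,h\in\mathbb F(I)$. A \emph{configuration} is a tuple $(f,g,h,c)$, where $(f,g,h)$ is a triple and $c\in\mathbb C_{f(\kappa)}$. Both are ordered coordinatewise.

A set $\Gamma$ of configurations is \emph{thin} iff it is open and, for some $r\ge2$, there are no $f,c,g_1,\ldots,g_r$ such that $(f,g_a,g_b,c)\in\Gamma$ whenever $1\le a<b\le r$.
\end{definition}

\begin{definition}\label{gammaell}
For $\ell<\theta$, let $\Gamma_\ell$ be the set of configurations $(f,g,h,c)$ such that, for $u=\{x<z\}\in[Z]^2$, there is $f'$ with $(f',c)\in B_\ell(u)$ and
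$$f'\restriction(N_u\setminus Q_u)\s f\cup(g\circ e_x^{-1})\cup(h\circ e_z^{-1}).$$
\end{definition}

By Lemma~\ref{indiscernibles}(2), this does not depend on the choice of $u$. Note that no demand is made on $f'\restriction Q_u$.

\begin{lemma}\label{thinbase}
For each $\ell<\theta$, $\Gamma_\ell$ is thin.
\end{lemma}
\begin{proof}
Openness is clear. Put $r:=r_\ell$, and suppose that $(f,g_a,g_b,c)\in\Gamma_\ell$ whenever $1\le a<b\le r$. Pick $z_1<\cdots<z_r$ in $Z$. For $a<b$, choose a condition forcing $\{z_a,z_b\}\in\dot E_\ell$ whose body is a witness as in Definition~\ref{gammaell}. All these conditions have the same $c$-part. By Lemma~\ref{indiscernibles}(1), their $f$-parts are pairwise compatible. By Lemma~\ref{compatible}, they have a common extension, which forces that $\dot E_\ell$ has a clique of size $r$. This is a contradiction.
\end{proof}

Next, we describe the effect of a typical one-point extension on a configuration.

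\begin{notation}
For a triple $(f,g,h)$ and distinct $x,z\in Z$, put
$$(f,g,h)^{x,z}:=(j(f)\cat\mc(d),\ j(g)\cat\sigma_x^J,\ j(h)\cat\sigma_z^J),$$
where $d$ is a domain including $\dom(f)$, and $J\in[I]^{\le\kappa}$ includes $\dom(g)\cup\dom(h)$. We write $((f,g,h)^{x,z},c\cat k)$ for the corresponding configuration of $M$, where $c\in\mathbb C_{f(\kappa)}$ and $k\in\mathbb K$.
\end{notation}

The choice of $d$ and $J$ is immaterial, since $j(\alpha)\in\dom(j(f))$ iff $\alpha\in\dom(f)$, and likewise for $g$ and $h$. It follows that extending $(f,g,h)$ extends $(f,g,h)^{x,z}$. Also, in $M$, each component of $(f,g,h)^{x,z}$ is a variant of the corresponding component of $j(f,g,h)$.

\begin{definition}
For an open set $\Gamma$ of configurations:
\begin{itemize}
\item $\Gamma^{\mathrm{op}}:=\{(f,h,g,c)\mid(f,g,h,c)\in\Gamma\}$;
\item $\partial\Gamma$ is the set of configurations $(f,g,h,c)$ such that, for $x<z$ in $Z$, there is $k\in K$ with $((f,g,h)^{x,z},c\cat k)\in j(\Gamma)$.
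\end{itemize}
\end{definition}

As $j(\Gamma)$ is open, it is enough to consider those $k$ of the form $j(C)(\kappa)$. So, by Lemma~\ref{indiscernibles}(3), the definition of $\partial\Gamma$ does not depend on the choice of $x<z$.

\begin{lemma}\label{thinops}
If $\Gamma$ is thin, then so are $\Gamma^{\mathrm{op}}$ and $\partial\Gamma$.
\end{lemma}
\begin{proof}
Both sets are open. Let $r$ witness that $\Gamma$ is thin. Then $r$ also works for $\Gamma^{\mathrm{op}}$, since a finite sequence can be reversed.

Suppose that $(f,g_a,g_b,c)\in\partial\Gamma$ whenever $1\le a<b\le r$. Pick $z_1<\cdots<z_r$ in $Z$, and let $J:=\bigcup_a\dom(g_a)$. As $K$ is a filter, there is one $k\in K$ such that
$$(j(f)\cat\mc(\dom(f)),\ j(g_a)\cat\sigma_{z_a}^J,\ j(g_b)\cat\sigma_{z_b}^J,\ c\cat k)\in j(\Gamma)$$
for all $a<b$. By elementarity, this contradicts the choice of $r$.
\end{proof}

\begin{definition}
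Let $\mathcal G$ be the closure of $\{\Gamma_\ell\mid\ell<\theta\}$ under the operations $\Gamma\mapsto\Gamma^{\mathrm{op}}$ and $\Gamma\mapsto\partial\Gamma$. Put $\Gamma^*:=\bigcup\mathcal G$.
\end{definition}

By Lemmas \ref{thinbase} and~\ref{thinops}, $\mathcal G$ is a family of at most $\theta$ thin sets. As $\theta<\kappa$, we have $j(\Gamma^*)=\bigcup_{\Gamma\in\mathcal G}j(\Gamma)$. Consequently, $\Gamma^*$ is open, and
\begin{equation}\label{closure}
\tag{$\star$}(\Gamma^*)^{\mathrm{op}}=\Gamma^*\quad\text{and}\quad\partial\Gamma^*\s\Gamma^*.
\end{equation}

\subsection{Null configurations}

\begin{definition}\hfill
\begin{itemize}
\item A configuration is \emph{null} iff it has no extension in $\Gamma^*$.
\item A pair $(f,g)$ is \emph{safe} iff $(f,g,g)$ is a triple and $(f,g,g,c)$ is null for all $c\in\mathbb C_{f(\kappa)}$.
\item A triple $(f,g,h)$ is \emph{decided} iff, for all $c$, if $(f',g',h',c)\in\Gamma^*$ for some extension $(f',g',h')$ of $(f,g,h)$, then $(f,g,h,c)\in\Gamma^*$.
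\item A triple $(f,g,h)$ is \emph{saturated} iff $(f',g',h')$ is decided whenever $f',g',h'$ are variants of $f,g,h$, respectively.
\end{itemize}
\end{definition}

\begin{remark}\label{decidednull}
Suppose that $(f,g,h)$ is decided. Then $(f,g,h,c)$ is null iff $(f,g,h,c')\notin\Gamma^*$ for all $c'\le c$. In particular, if $(f',g',h',c)$ is null for some extension $(f',g',h')$ of $(f,g,h)$, then $(f,g,h,c)$ is null as well.
\end{remark}

\begin{lemma}\label{dense}
The decided triples form a dense open set, and so do the safe pairs.
\end{lemma}
\begin{proof}
Openness is clear. To obtain a decided triple, go through the at most $\kappa$ members $c$ of $\mathbb C_{f(\kappa)}$. At each step, extend the current triple so as to enter $\Gamma^*$ together with $c$, if this is possible.

For safe pairs we need the following claim.

\begin{claim}
Suppose that $\Gamma$ is thin and $(f,g,g,c)$ is a configuration. Then it has an extension of the form $(f',g',g',c')$ with no further extension in $\Gamma$.
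\end{claim}
\begin{proof}
Suppose not, and let $r$ witness that $\Gamma$ is thin. Put $(f_0,h_0,c_0):=(f,g,c)$. For $1\le a<r$, choose $(f_a,g_a,h_a,c_a)\in\Gamma$ extending $(f_{a-1},h_{a-1},h_{a-1},c_{a-1})$. Finally, put $g_r:=h_{r-1}$. If $1\le a<b\le r$, then $g_b$ extends $h_a$, so $(f_{r-1},g_a,g_b,c_{r-1})\in\Gamma$. This contradicts the choice of $r$.
\end{proof}

Now start from any $(f,g)$ with $\kappa\in\dom(f)$, and go through the at most $\kappa$ pairs $(\Gamma,c)\in\mathcal G\times\mathbb C_{f(\kappa)}$. At each step, use the claim to extend the current $(f,g)$ so that, for some $c'\le c$, $(f,g,g,c')$ has no extension in $\Gamma$. Let $(f^*,g^*)$ be the resulting pair. If some $(f',g',h',c)\in\Gamma\in\mathcal G$ extended $(f^*,g^*,g^*,c)$, then $(f',g',h',c')$ would also be in $\Gamma$, for the $c'$ chosen at step $(\Gamma,c)$. This is impossible, so $(f^*,g^*)$ is safe.
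\end{proof}

The next lemma says that nullity persists along typical one-point extensions, in either order of the two vertices.

\begin{lemma}\label{persist}
Suppose that $(f,g,h)$ is saturated and $(f,g,h,c)$ is null. Then there is $k\in K$ such that $((f,g,h)^{x,z},c\cat k)$ is null in $M$ for all distinct $x,z\in Z$.
\end{lemma}
\begin{proof}
First fix $x<z$ in $Z$. For $c'\le c$, the set
$$O_{c'}:=\{k\in\mathbb K\mid((f,g,h)^{x,z},c'\cat k)\in j(\Gamma^*)\}$$
is open and belongs to $M$. Since $(f,g,h,c')\notin\Gamma^*$, it follows from \eqref{closure} that $O_{c'}\cap K=\emptyset$. By genericity, some member of $K$ has no extension in $O_{c'}$. By Fact~\ref{guiding}, there is a single $k=j(C)(\kappa)\in K$ that does this for all $c'\le c$.

By elementarity, $j(f,g,h)$ is saturated in $M$, so $(f,g,h)^{x,z}$ is decided in $M$. By Remark~\ref{decidednull}, $((f,g,h)^{x,z},c\cat k)$ is null in $M$. By Lemma~\ref{indiscernibles}(3), the same $k$ works for all $x<z$ in $Z$.

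As $\Gamma^*$ is symmetric, the above also applies to $(f,h,g,c)$. This provides a member of $K$ that works for all $x>z$. Take a common extension of the two in $K$.
\end{proof}

\section{Constructing an independent set}\label{construction}

We continue with Setup~\ref{configurations}.

\begin{goal}\label{goal}
We look for a condition $p^*\le^*p_0$ such that, whenever $G$ is generic with $p^*\in G$, there is in $V[G]$ a set $H\s Z$ satisfying:
\begin{enumerate}[label=(\roman*)]
\item $H$ meets every ground model subset of $Z$ of size $\kappa^+$;
\item $H$ is independent in $(\dot E_\ell)_G$ for every $\ell<\theta$.
\end{enumerate}
\end{goal}

\subsection{Defining the condition}

The first ingredient is a tree of conditions in $\mathbb F(I)$.

\begin{lemma}\label{tree}
There are $f_\zeta\in\mathbb F(R)$ for $\zeta<\kappa$, and $g_t\in\mathbb F(I)$ for $t\in{}^{<\kappa}2$, such that for all $\zeta<\kappa$ and $t\in{}^\zeta2$:
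\begin{enumerate}
\item $f^{p_0}\s f_\zeta$, and $f_\xi\s f_\zeta$ and $g_{t\restriction\xi}\s g_t$ for all $\xi<\zeta$;
\item $(f_\zeta,g_t,g_{t'})$ is saturated for every $t'\in{}^\zeta2$ other than $t$;
\item $(f',g')$ is safe whenever $f'$ is a variant of $f_\zeta$ and $g'$ is a variant of $g_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by recursion on $\zeta$. Regard a system $(f,\langle g_t\mid t\in{}^\zeta2\rangle)$ as a single element of $\mathbb F(X)$, where $X$ is the disjoint union of $R$ and ${}^\zeta2\times I$. Let $D$ consist of those systems in which every $(f,g_t)$ is safe and every $(f,g_t,g_{t'})$ with $t\ne t'$ is decided. By Lemma~\ref{dense}, $D$ is the intersection of fewer than $\kappa$ dense open sets, so it is dense open. Apply Lemma~\ref{variants} to $D$ and to the system consisting of $f^{p_0}\cup\bigcup_{\xi<\zeta}f_\xi$ and the functions $\bigcup_{\xi<\zeta}g_{t\restriction\xi}$.
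\end{proof}

Put $f:=\bigcup_{\zeta<\kappa}f_\zeta$ and $J:=\bigcup\{\dom(g_t)\mid t\in{}^{<\kappa}2\}$, so that $|f|,|J|\le\kappa$. For $b\in{}^\kappa2$, let $g_b\in\mathbb F(I)$ be a function with domain $J$ that extends $\bigcup_{\zeta<\kappa}g_{b\restriction\zeta}$. Since $|Z|=\kappa^+=2^\kappa$, we may fix a bijection $z\mapsto b_z$ from $Z$ onto ${}^\kappa2$.

The second ingredient is the function $S$ on ${}^\kappa2$ given by
$$S(b_z):=\sigma_z^J.$$
The function $b_z\mapsto e_z\restriction J$ belongs to $H_\lambda$, and $j\restriction J\in M$. Hence $S\in M$. So there are a domain $d^*\supseteq\dom(f)$ and a function $\nu\mapsto S_\nu$ on $\Ob(d^*)$ whose image under $j$ takes the value $S$ at $\mc(d^*)$. Let $A_0\in U_{d^*}$ be the set of all $\nu\in\Ob(d^*)$ such that:
\begin{itemize}
\item $\nu\restriction\dom(f^{p_0})\in A^{p_0}$;
\item $S_\nu$ is a function on ${}^{\nu(\kappa)}2$, and each of its values is a partial function from $J$ to $\kappa$ of size less than $\kappa$.
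\end{itemize}

\begin{notation}
Let $\vec\nu=\langle\nu_0,\ldots,\nu_{n-1}\rangle$ be an increasing sequence from $A_0$. Put $\rho(\vec\nu):=\nu_{n-1}(\kappa)$, with $\rho(\emptyset):=0$. For $t\in{}^\zeta2$ with $\rho(\vec\nu)\le\zeta\le\kappa$, put
$$g_t\langle\vec\nu\rangle:=g_t\cat S_{\nu_0}(t\restriction\nu_0(\kappa))\cat\cdots\cat S_{\nu_{n-1}}(t\restriction\nu_{n-1}(\kappa)).$$
\end{notation}

Thus $g_t\langle\vec\nu\rangle$ is a variant of $g_t$, and $t\s t'$ implies $g_t\langle\vec\nu\rangle\s g_{t'}\langle\vec\nu\rangle$.

\begin{definition}
A \emph{task} is a tuple $(\vec\nu,t,t',c)$ such that:
\begin{itemize}
\item $\vec\nu$ is a finite increasing sequence from $A_0$;
\item $t$ and $t'$ are distinct members of ${}^\zeta2$ for some $\zeta$ with $\rho(\vec\nu)\le\zeta<\kappa$;
\item $(f_\zeta\cat\vec\nu,\ g_t\langle\vec\nu\rangle,\ g_{t'}\langle\vec\nu\rangle,\ c)$ is a null configuration.
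\end{itemize}
\end{definition}

\begin{lemma}\label{tasks}
There are a guiding function $C$ and a set $A\s A_0$ in $U_{d^*}$ with the following properties.
\begin{enumerate}
\item $C(\nu(\kappa))\le C^{p_0}(\nu(\kappa))$ for all $\nu\in A$.
\item Suppose that $(\vec\nu,t,t',c)$ is a task with $t,t'\in{}^\zeta2$, and that $\nu\in A$ satisfies $\vec\nu<\nu$ and $t,t',c\in V_{\nu(\kappa)}$. Then, for all $y\supseteq t$ and $y'\supseteq t'$ in ${}^{\nu(\kappa)}2$, the configuration
$$(f_\zeta\cat\vec\nu\cat\nu,\ g_t\langle\vec\nu\rangle\cat S_\nu(y),\ g_{t'}\langle\vec\nu\rangle\cat S_\nu(y'),\ c\cat C(\nu(\kappa)))$$
is null.
\end{enumerate}
\end{lemma}
\begin{proof}
For any task, the triple $T:=(f_\zeta\cat\vec\nu,g_t\langle\vec\nu\rangle,g_{t'}\langle\vec\nu\rangle)$ is obtained from a saturated triple by passing to variants, so it is saturated. Hence Lemma~\ref{persist} assigns a member of $K$ to the task. There are only $\kappa$ tasks, so there is a guiding function $C$ such that $j(C)(\kappa)$ extends $j(C^{p_0})(\kappa)$ and all of these members of $K$.

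Fix a task. We check that the set of $\nu$ satisfying the conclusion of Clause~(2) is in $U_{d^*}$. To this end, apply $j$ and evaluate at $\mc(d^*)$. Then $y$ and $y'$ range over the members of ${}^\kappa2$ extending $t$ and $t'$, respectively. As $t\ne t'$, we have $y=b_x$ and $y'=b_z$ for distinct $x,z\in Z$. Since $S(y)=\sigma_x^J$ and $S(y')=\sigma_z^J$, the displayed configuration becomes $(T^{x,z},c\cat j(C)(\kappa))$. This is null in $M$ by the choice of $C$.

Now apply Lemma~\ref{diagonal}.
\end{proof}

Let $f^*$ be any extension of $f$ to $d^*$, and put
$$p^*:=(f^*,c^{p_0},A,C).$$
Then $p^*\le^*p_0$. Call $\vec\nu$ \emph{admissible} iff $p^*\cat\vec\nu$ is defined, and in this case let $c_{\vec\nu}$ be the $c$-part of $p^*\cat\vec\nu$. For $q\le p^*$, let $\vec\nu^q$ be the admissible sequence with $q\le^*p^*\cat\vec\nu^q$.

\subsection{Verification}

The heart of the matter is that any two branches remain null along every admissible sequence.

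\begin{lemma}\label{allnull}
For every admissible $\vec\nu$ and all distinct $b,b'\in{}^\kappa2$, the configuration
$$X(\vec\nu,b,b'):=(f\cat\vec\nu,\ g_b\langle\vec\nu\rangle,\ g_{b'}\langle\vec\nu\rangle,\ c_{\vec\nu})$$
is null.
\end{lemma}
\begin{proof}
We argue by induction on the length of $\vec\nu$. Put $\rho:=\rho(\vec\nu)$.

$\br$ Suppose that $b\restriction\rho=b'\restriction\rho$, and call this sequence $t$. This case covers $\vec\nu=\emptyset$. By Lemma~\ref{tree}(3), the pair $(f_\rho\cat\vec\nu,g_t\langle\vec\nu\rangle)$ is safe. So $(f_\rho\cat\vec\nu,g_t\langle\vec\nu\rangle,g_t\langle\vec\nu\rangle,c_{\vec\nu})$ is null, and $X(\vec\nu,b,b')$ extends it.

$\br$ Otherwise, write $\vec\nu=\vec\mu\cat\langle\nu\rangle$, so that $\rho=\nu(\kappa)$. As $\rho$ is a limit ordinal, there is $\zeta$ with $\rho(\vec\mu)\le\zeta<\rho$ such that $t:=b\restriction\zeta$ and $t':=b'\restriction\zeta$ are distinct. By the induction hypothesis, $X(\vec\mu,b,b')$ is null. It extends
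$$(f_\zeta\cat\vec\mu,\ g_t\langle\vec\mu\rangle,\ g_{t'}\langle\vec\mu\rangle,\ c_{\vec\mu}),$$
whose underlying triple is decided by Lemma~\ref{tree}(2). By Remark~\ref{decidednull}, this configuration is null too, so $(\vec\mu,t,t',c_{\vec\mu})$ is a task.

By admissibility, $\vec\mu<\nu$ and $c_{\vec\mu}\in V_\rho$. So Lemma~\ref{tasks}(2) applies with $y:=b\restriction\rho$ and $y':=b'\restriction\rho$. It yields a null configuration which $X(\vec\nu,b,b')$ extends.
\end{proof}

\begin{definition}\label{catch}
A condition $q\le p^*$ \emph{catches} $z\in Z$ iff:
\begin{enumerate}
\item $e_z[J]\s\dom(f^q)$ and $f^q\circ(e_z\restriction J)=g_{b_z}\langle\vec\nu^q\rangle$;
\item $\nu\circ(e_z\restriction J)=S_{\nu\restriction d^*}(b_z\restriction\nu(\kappa))$ for every $\nu\in A^q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{catching}
\begin{enumerate}
\item If $q$ catches $z$, then so does every extension of $q$.
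\item For every $q\le p^*$ and all but at most $\kappa$ many $z\in Z$, some direct extension of $q$ catches $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear for direct extensions. Passing from $q$ to $q\cat\nu$ appends $\nu\circ(e_z\restriction J)$ to the left-hand side of the equation in Definition~\ref{catch}(1), and $S_{\nu\restriction d^*}(b_z\restriction\nu(\kappa))$ to its right-hand side. These are equal by Definition~\ref{catch}(2).

(2) As the sets $e_z[I]$ are pairwise disjoint, all but at most $\kappa$ many $z\in Z$ satisfy $e_z[J]\cap\dom(f^q)=\emptyset$. For such a $z$, put
$$f':=f^q\cup(g_{b_z}\langle\vec\nu^q\rangle\circ e_z^{-1})\quad\text{and}\quad d':=\dom(f').$$
Since $e_z$ is injective and $j(b_z)\restriction\kappa=b_z$, we have
$$\mc(d')\circ j(e_z\restriction J)=\sigma_z^J=S(j(b_z)\restriction\kappa).$$
Therefore the set $A'$ of all $\nu\in\Ob(d')$ that satisfy $\nu\restriction\dom(f^q)\in A^q$ and the equation in Definition~\ref{catch}(2) is in $U_{d'}$. The condition $(f',c^q,A',C^q)$ is as required.
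\end{proof}

\begin{theorem}\label{independent}
The condition $p^*$ fulfills Goal~\ref{goal}.
\end{theorem}
\begin{proof}
Let $G$ be generic with $p^*\in G$. Let $H$ be the set of all $z\in Z$ that are caught by some member of $G$. Clause~(i) of the Goal follows from Lemma~\ref{catching}(2) by density.

For Clause~(ii), suppose towards a contradiction that $x<z$ are in $H$, and that $u:=\{x,z\}$ belongs to $(\dot E_\ell)_G$. By Lemma~\ref{catching}(1), there is $q\in G$ that catches both $x$ and $z$ and extends some $a\in\mathcal A_\ell(u)$. Say $q\le^*a\cat\vec\tau$, and put $f':=f^a\cat\vec\tau$. Then $(f',c^q)$ is the body of an extension of $a$, and $\dom(f')\s N_u$. So $(f',c^q)\in B_\ell(u)$. As $f'\s f^q$, Definition~\ref{gammaell} gives
$$(f^q\restriction R,\ f^q\circ e_x,\ f^q\circ e_z,\ c^q)\in\Gamma_\ell\s\Gamma^*.$$
But $q\le^*p^*\cat\vec\nu^q$, and $q$ catches $x$ and $z$. Hence this configuration extends $X(\vec\nu^q,b_x,b_z)$, contradicting Lemma~\ref{allnull}.
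\end{proof}

\section{The partition relation}\label{application}

\subsection{Proof of the Main Theorem}
Let $j$ be as in Setup~\ref{forcing}, and force with $\mathbb P$. Clauses (1) and~(2) hold by Proposition~\ref{cardinals}. Moreover, in the extension, $\aleph_\omega=\kappa$, $\aleph_{\omega+2}=\kappa^{++}$ and $2^{\aleph_\omega}=\lambda$.

For Clause~(3), let $\gamma<\kappa^{++}$ be nonzero and let $\theta<\kappa$ be an infinite cardinal. Suppose that $p_0$ forces $\langle\dot F_i\mid i<\theta\rangle$ to be a sequence of graphs on $\lambda$, each of finite clique number. For $i<\theta$ and $2\le r<\omega$, let $\dot E_{i,r}$ be a name for $\dot F_i$ if this is a graph on $\lambda$ with no clique of size $r$, and for the empty graph otherwise. Then $p_0$ forces that $\bigcup_{i,r}\dot E_{i,r}=\bigcup_i\dot F_i$. After re-indexing by $\theta$, we are in Setup~\ref{configurations}.

By Theorem~\ref{independent}, some $p^*\le p_0$ forces that $\bigcup_i\dot F_i$ has an independent set $H\s Z$ meeting every ground model subset of $Z$ of size $\kappa^+$. The set $Z$ consists of $\gamma$ consecutive blocks of order type $\kappa^+$, and $H$ meets each of them. So $H$ has a subset of order type $\gamma$. As $p_0$ was arbitrary, Clause~(3) follows.\qed

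\medskip

The Corollary follows by taking $\gamma:=\aleph_{\omega+1}$, since the consistency of a $(\kappa+6)$-strong cardinal implies its consistency with $\gch$.

\subsection{Optimality}
Two restrictions were used in the proof. Having fewer than $\kappa$ graphs gave the inclusion in \eqref{closure}, and the finiteness of the cliques let us reverse them in Lemma~\ref{thinops}. The following classical observations show that neither restriction can be dropped.

\begin{prop}\label{sharp}
For every infinite cardinal $\kappa$:
\begin{enumerate}
\item $2^\kappa\nrightarrow(2,(3)_\kappa)^2$;
\item $\kappa^{\aleph_0}\nrightarrow(\kappa^+,(\omega)_{\aleph_0})^2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $\xi<\kappa$, join two members of ${}^\kappa2$ in the $\xi$-th graph iff they differ at $\xi$. These graphs are bipartite, and their union is complete.

(2) Fix a well-ordering $\prec$ of ${}^\omega\kappa$ of order type $\kappa^{\aleph_0}$. For $n<\omega$, join $a\prec b$ in the $n$-th graph iff $a(n)>b(n)$. None of these graphs has an infinite clique. An independent set of order type $\kappa^+$ would be a sequence of distinct functions that is non-decreasing in each coordinate. Each coordinate would then be eventually constant, and hence so would the sequence, which is absurd.
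\end{proof}

The number $6$ enters only through the application of the Erd\H{o}s--Rado theorem in Lemma~\ref{indiscernibles}. We have no reason to think that it is optimal.

\begin{question}
Is it consistent that $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and $\aleph_{\omega+2}\rightarrow(\aleph_{\omega+1},(3)_{\aleph_0})^2$?
\end{question}

The size of our independent sets is limited by the number of branches of the tree in Lemma~\ref{tree}.

\begin{question}
Is $\aleph_\omega^{\aleph_0}\rightarrow(\aleph_{\omega+2},(3)_{\aleph_0})^2$ consistent?
\end{question}

\begin{thebibliography}{EHMR84}

\bibitem[BHU19]{BHU}
Omer Ben-Neria, Yair Hayut, and Spencer Unger.
\newblock Stationary reflection and the failure of the SCH.
\newblock arXiv:1908.11145, 2019.

\bibitem[EH71]{EH}
Paul Erd\H{o}s and Andr\'as Hajnal.
\newblock Unsolved problems in set theory.
\newblock In {\em Axiomatic Set Theory}, Proc. Sympos. Pure Math. XIII, Part I, pages 17--48. Amer. Math. Soc., 1971.

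\bibitem[EHMR84]{EHMR}
Paul Erd\H{o}s, Andr\'as Hajnal, Attila M\'at\'e, and Richard Rado.
\newblock {\em Combinatorial set theory: partition relations for cardinals}.
\newblock North-Holland, Amsterdam, 1984.

\bibitem[EHR65]{EHR}
Paul Erd\H{o}s, Andr\'as Hajnal, and Richard Rado.
\newblock Partition relations for cardinal numbers.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 16:93--196, 1965.

\bibitem[ER56]{ER}
Paul Erd\H{o}s and Richard Rado.
\newblock A partition calculus in set theory.
\newblock {\em Bull. Amer. Math. Soc.}, 62:427--489, 1956.

\bibitem[GHS25]{GHS}
Shimon Garti, Yair Hayut, and Saharon Shelah.
\newblock On a problem of Erd\H{o}s and Hajnal.
\newblock arXiv:2502.16625, 2025.

\bibitem[Git91]{Git91}
Moti Gitik.
\newblock The strength of the failure of the singular cardinal hypothesis.
\newblock {\em Ann. Pure Appl. Logic}, 51:215--240, 1991.

\bibitem[Git10]{Git10}
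Moti Gitik.
\newblock Prikry-type forcings.
\newblock In {\em Handbook of set theory}, pages 1351--1447. Springer, Dordrecht, 2010.

\bibitem[GM92]{GM}
Moti Gitik and Menachem Magidor.
\newblock The singular cardinal hypothesis revisited.
\newblock In {\em Set theory of the continuum}, Math. Sci. Res. Inst. Publ. 26, pages 243--279. Springer, New York, 1992.

\bibitem[Mer07]{Mer}
Carmi Merimovich.
\newblock Prikry on extenders, revisited.
\newblock {\em Israel J. Math.}, 160:253--280, 2007.

\bibitem[PRS22a]{PRS2}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing II: Iteration scheme.
\newblock {\em J. Math. Log.}, 22, 2022.

\bibitem[PRS22b]{PRS3}
Alejandro Poveda, Assaf Rinot, and Dima Sinapova.
\newblock Sigma-Prikry forcing III: Down to $\aleph_\omega$.
\newblock arXiv:2209.10501, 2022.

\bibitem[She88]{Sh1}
Saharon Shelah.
\newblock Was Sierpi\'nski right? I.
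\newblock {\em Israel J. Math.}, 62:355--380, 1988.

\bibitem[She92]{Sh2}
Saharon Shelah.
\newblock Strong partition relations below the power set: consistency; was Sierpi\'nski right? II.
\newblock In {\em Sets, graphs and numbers}, Colloq. Math. Soc. J\'anos Bolyai 60, pages 637--668. North-Holland, Amsterdam, 1992.

\bibitem[She26]{Sh3}
Saharon Shelah.
\newblock Consistency of square bracket partition relation.
\newblock arXiv:2601.02923, 2026.

\end{thebibliography}
\end{document}
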